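\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\TOWER}{TOWER}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator*{\avg}{avg}
\def\eps{\varepsilon}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cY{\mathcal Y}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\z{z_{\cF}}
\newcommand{\smp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The optimal exponent for estimating parameters associated with monotone properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a monotone graph property $\Forb(\cF)$ and an $n$-vertex graph $\Gamma$, let $\z(\Gamma)$ be $n^{-2}$ times the logarithm of the number of $\cF$-free spanning subgraphs of $\Gamma$. We show that, if $\Forb(\cF)$ can be tested with proximity $\eps/2$ by sampling $w$ vertices, then $\z$ can be estimated within $\eps$ by sampling $w^6\poly(\log w,1/\eps)$ vertices. We also construct a monotone property for which no algorithm achieves an exponent smaller than~$6$. The same holds for the edit distance to $\Forb(\cF)$. Finally, for $f$-recoverable properties, we replace the polynomial dependence on $f$ in a theorem of Hoppen, Kohayakawa, Lang, Lefmann and Stagni by a nearly linear one, and this exponent is optimal as well.
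\end{abstract}
\maketitle

\section{Introduction and main results}

Many quantities associated with a large dense graph can be approximated by inspecting the subgraph induced by a bounded number of random vertices. This number is the \emph{sample complexity} of the algorithm. Our algorithms may be randomized and may know the order $n$ of the input. They must succeed with probability at least $2/3$ whenever $n$ is sufficiently large, and their running time is not restricted.

Throughout, $\cF$ is a nonempty, possibly infinite, family of graphs, each with at least one edge, and $\Forb(\cF)$ is the monotone property of having no subgraph in $\cF$. The distance between two graphs on the same $n$ vertices is $d_1(G,G')=2|E(G)\triangle E(G')|/n^2$. An \emph{$\eps$-tester}~\cite{GGR} accepts the members of $\Forb(\cF)$ and rejects the graphs at distance more than $\eps$ from $\Forb(\cF)$; it may err on both sides. Let $w_\cF(\eps)\ge2$ be the least sample complexity of such a tester. It is finite by the Removal Lemma of Alon and Shapira~\cite{AS}.

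We are interested in the harder task of estimating
\[
 \z(\Gamma)=\frac1{|V(\Gamma)|^2}\log_2|\Forb(\Gamma,\cF)|,
\]
where $\Forb(\Gamma,\cF)$ is the set of $\cF$-free spanning subgraphs of $\Gamma$. Let $q_\cF(\eps)$ be the least sample complexity with which $\z$ can be estimated within an additive error of $\eps$. As noted in~\cite{HKLLS} (see Lemma~\ref{lem:basic}),
\begin{equation}\label{eq:dist}
 d_1(\Gamma,\Forb(\cF))=2e(\Gamma)/n^2-2\z(\Gamma)+o(1),
\end{equation}
so this task is essentially the same as estimating the distance to $\Forb(\cF)$.

The first general estimators, due to Fischer and Newman~\cite{FN} and to Alon, Shapira and Sudakov~\cite{ASS}, use strong forms of regularity. Hoppen, Kohayakawa, Lang, Lefmann and Stagni~\cite[Theorem~1.1]{HKLLS} proved that $q_\cF(\eps)\le\poly(f(\eps/6)/\eps)$ when $\Forb(\cF)$ is \emph{$f$-recoverable}, a notion recalled in Section~\ref{sec:tools}. They also showed that every monotone property is $f$-recoverable, with $f$ exponential in the parameters of a weighted Removal Lemma. Hereditary properties were treated in~\cite{HKLLS2}, and Gishboliner, Kushnir and Shapira~\cite{GKS} obtained a bound exponential in the parameters of the usual Removal Lemma. Recently, Carenini and Seth~\cite{CS} proved that, for every graph property, passing from testing to distance estimation costs only a polynomial. Their theorem does not specify its degree. Their proof assigns labels of $O(w^6/\eps^2)$ bits to the vertices, where $w$ is the sample size of an amplified tester, and then applies a subsampling theorem with a further polynomial loss.

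We determine the optimal degree for monotone properties. Here and below, $c$ and $C$ denote positive absolute constants, which may change between occurrences.

\begin{theorem}\label{thm:upper}
For every family $\cF$ and every $0<\eps<1$,
\[
 q_\cF(\eps)\le C\eps^{-10}\,w^6\log^{12}w,\qquad\text{where }w=w_\cF(\eps/2).
\]
Moreover, suppose that every large $n$-vertex graph at distance at least $\eps$ from $\Forb(\cF)$ has at least $\delta n^{|V(F)|}$ copies of some $F\in\cF$ with $|V(F)|\le M$, where $M\ge2$ and $0<\delta\le1$. Then $q_\cF(\eps)\le C\eps^{-10}M^6\delta^{-2}$.
\end{theorem}

The exponent of $w$ cannot be lowered. We write $\TOWER(x)$ for a tower of twos of height $\lfloor x\rfloor$.

\begin{theorem}\label{thm:lower}
There are a family $\cF$, a sequence $\eps_k\to0$ and integers $N_k\ge\TOWER(c/\sqrt{\eps_k})$ such that, for all large $k$,
\[
 w_\cF\bigl(2^{-\eps_k^{-1/3}}\bigr)\le N_k^{1/3}\log^CN_k
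 \qquad\text{and}\qquad
 q_\cF(\eps_k)\ge cN_k^2/\log N_k .
\]
The first bound is attained by a tester with one-sided error.
\end{theorem}

Thus this family satisfies no bound of the form $q_\cF(\eps)\le w_\cF(\eps^C)^{6-c}\,2^{\poly(1/\eps)}$. In particular, the question of whether distance can always be estimated with the sample complexity of a $\poly(\eps)$-tester~\cite[Problem~5.4]{GS}, taken literally, has a negative answer even for monotone properties.

We also find the optimal exponent of $f$ in the theorem of~\cite{HKLLS}.

\begin{theorem}\label{thm:rec}
\begin{enumerate}[(a)]
\item If $\Forb(\cF)$ is $f$-recoverable and $K=\max\{2,\lceil f(\eps)\rceil\}$, then $q_\cF(\eps)\le C\eps^{-4}K\log K$.
\item For infinitely many $N$, there is a family $\cF$ such that $\Forb(\cF)$ is $f$-recoverable with $f(\eps)=CN/\eps$, while $q_\cF\bigl(c/(\log^*N)^2\bigr)\ge cN/\log^2N$.
\end{enumerate}
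\end{theorem}

For the upper bounds, we extend an optimal solution on the sample one vertex at a time, in the spirit of the greedy algorithm of Mathieu and Schudy~\cite{MS}. As in~\cite{CS}, membership in the property is replaced by a penalty. Choosing the neighborhood of a new vertex is then itself an optimization problem. Our main step uses monotonicity to show that its value is determined by about $w^3$ random vertices. These span about $w^6$ pairs, which accounts for the exponent.

The paper is organized as follows. Section~\ref{sec:tools} collects notation and tools, and Section~\ref{sec:rec} proves Theorem~\ref{thm:rec}(a). Theorem~\ref{thm:upper} is proved in Section~\ref{sec:est}, except for the main step, which is deferred to Section~\ref{sec:link}. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:final} discusses what remains open.

\section{Notation and tools}\label{sec:tools}

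Let $\cH$ be the class of graphs that admit no homomorphism from any member of $\cF$. Then $\cH\subseteq\Forb(\cF)$, and every graph with a homomorphism to a member of $\cH$ lies in $\cH$. We identify graphs with their adjacency functions and sets with their indicators. The symbol $\avg$ denotes a uniform average, and $t_+=\max\{t,0\}$.

A \emph{weighted graph} is a finite probability space $(V,\mu)$ with a symmetric function $\Gamma\colon V^2\to[0,1]$ that vanishes on the diagonal. Ordinary graphs carry the uniform measure. For independent $x,y\sim\mu$, put
\[
 \zeta(\Gamma)=\max_{G\in\cH,\ V(G)=V}\EE\,\Gamma(x,y)G(x,y),
 \qquad \df(\Gamma)=\EE\,\Gamma(x,y)-\zeta(\Gamma).
\]
Define $\zeta_K(\Gamma)$ as the maximum of $\EE\,\Gamma(x,y)H(\sigma(x),\sigma(y))$ over all $H\in\cH$ on $[K]$ and all $\sigma\colon V\to[K]$. Splitting vertices into twins that share their mass changes neither $\zeta$ nor $\zeta_K$. Indeed, a solution can be copied to the twins. Conversely, choosing a random representative of each twin class, with probability proportional to its mass, preserves the value in expectation.

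The random graph $\Gamma\smp m$ on $[m]$ is obtained by drawing $x_1,\dots,x_m$ independently from $\mu$ and joining each pair $ij$ independently with probability $\Gamma(x_i,x_j)$. For fixed $m$ and an ordinary $n$-vertex graph $\Gamma$, its law is within $o(1)$ of that of the subgraph induced by $m$ distinct random vertices.

Following~\cite{HKLLS}, we call $\Forb(\cF)$ \emph{$f$-recoverable} if the following holds for all $\eps>0$. Each large $\cF$-free graph has an equipartition into at most $f(\eps)$ classes whose density matrix is within $\eps$, in normalized $\ell_1$ distance, of a symmetric $[0,1]$-matrix in which all members of $\cF$ have homomorphism density zero. The support of the latter matrix is a graph in $\cH$. Therefore:
\begin{itemize}
\item[$(*)$] after deleting at most $(\eps+o(1))n^2/2$ edges, every $\cF$-free graph on $n$ vertices has a homomorphism to a member of $\cH$ with at most $f(\eps)$ vertices.
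\end{itemize}
By~\cite[Theorem~1.3]{HKLLS}, every $\Forb(\cF)$ is $f$-recoverable for some $f$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Uniformly over $n$-vertex graphs $\Gamma$, we have $\z(\Gamma)=\zeta(\Gamma)/2+o(1)$ and $d_1(\Gamma,\Forb(\cF))=\df(\Gamma)+o(1)$.
\item If $\Forb(\cF)$ is $f$-recoverable and $K\ge f(\eps)$, then $\zeta(\Gamma)-\eps\le\zeta_K(\Gamma)\le\zeta(\Gamma)$ for every graph $\Gamma$.
\item For a fixed weighted graph $\Gamma$, we have $\zeta(\Gamma\smp n)\to\zeta(\Gamma)$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
All subgraphs of a member of $\cH$ are $\cF$-free. Together with $(*)$, this gives, for $K=\lceil f(\eps)\rceil$ and large $n$,
\[
 2^{\zeta(\Gamma)n^2/2}\le|\Forb(\Gamma,\cF)|\le K^n2^{K^2}2^{\zeta(\Gamma)n^2/2}\sum_{i\le\eps n^2}\binom{n^2}{i}.
\]
As $\eps$ is arbitrary, the first formula in (a) follows. For the second, apply $(*)$ to a largest $\cF$-free subgraph of $\Gamma$. For (b), do the same in a large blow-up of $\Gamma$.

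For (c), fix $K\ge|V(\Gamma)|$ and condition on $x_1,\dots,x_n$. Hoeffding's inequality and a union bound over $(H,\sigma)$ show that, with high probability, $\zeta_K(\Gamma\smp n)$ is within $o(1)$ of the value of $\zeta_K$ on $(\Gamma(x_i,x_j))_{i,j}$. Merging twins shows that this value tends to $\zeta_K(\Gamma)=\zeta(\Gamma)$. Now use (b) with $K$ large.
\end{proof}

We also need a standard bound for finite classes of functions.

\begin{lemma}\label{lem:finite}
Let $y,y_1,\dots,y_n$ be independent and identically distributed, and let $\Psi$ be a class of at most $e^D$ functions with values in $[-1,1]$, where $D\ge\log2$. For $0<\tau\le1/2$,
\[
 \EE\max_{\psi\in\Psi}\Bigl(\EE_y\psi(y)-\avg_i\psi(y_i)-\tau\avg_i\psi(y_i)^2\Bigr)\le\frac D{\tau n}.
\]
In particular, $\EE\max_\psi|\EE_y\psi(y)-\avg_i\psi(y_i)|=O(\sqrt{D/n})$.
\end{lemma}

\begin{proof}
Let $X_\psi$ be the expression in parentheses. Since $e^{-t-t^2}\le1-t\le e^{-t}$ for $|t|\le1/2$, we have $\EE e^{\tau nX_\psi}\le1$. Sum over $\psi$ and use Jensen's inequality. For the last claim, use $\Psi\cup-\Psi$ and $\tau=\min\{1/2,\sqrt{D/n}\}$.
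\end{proof}

Finally, suppose that a function of $q$ independent points changes by at most $2/q$ when one point is replaced. McDiarmid's inequality says that it deviates from its mean by more than $t$ with probability at most $2e^{-t^2q/2}$. This applies to $\zeta(\Gamma\smp q)$ for a graph $\Gamma$, and to $\opt_q$ below.

\section{Recoverable properties}\label{sec:rec}

Let $X$ be a finite probability space and let $K\ge2$. Let $\mathcal C$ be a finite family of functions $g(x,a;y,b)=g(y,b;x,a)\in[0,1]$, with $x,y\in X$ and $a,b\in[K]$, that vanish when $x=y$. For independent random points of $X$, put
\[
 \opt=\max_{g\in\mathcal C,\ \sigma\colon X\to[K]}\EE\,g(x,\sigma(x);y,\sigma(y)),\qquad
 \opt_q=\max_{g\in\mathcal C,\ a\in[K]^q}\ \avg_{i\ne j}g(x_i,a_i;x_j,a_j).
\]
For a single function $g$, sampling theorems with polylogarithmic dependence on $K$ are known~\cite{BHHS}. We need a version that is uniform over $\mathcal C$.

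\begin{lemma}\label{lem:label}
Suppose that, for each $y\in X$, at most $e^D$ distinct functions $g(\cdot,\cdot\,;y,b)$ arise as $g$ and $b$ vary, where $D\ge\log K$. Then
\[
 \opt\le\EE\opt_q\le\opt+O\bigl((D\log K/q)^{1/4}\bigr).
\]
\end{lemma}

\begin{proof}
Let $v_m=\EE\opt_m$. Clearly $v_m\ge\opt$, and choosing random representatives shows that $v_m\to\opt$. We may assume that $m\ge q\ge CD\log K$.

Fix optimal $g$ and $a_1,\dots,a_m$ for $x_1,\dots,x_m$. For $S\subseteq[m]$, let $\phi_S(x)=\max_a\avg_{j\in S}g(x,a;x_j,a_j)$. Giving $x_{m+1}$ its best label yields
\[
 v_m-v_{m+1}\le\frac2{m+1}\EE\bigl[\opt_m-\phi_{[m]}(x_{m+1})\bigr].
\]
Let $S$ be a random set of size $L=\lceil\sqrt{m\log K/D}\rceil\le m/2$. Then $\opt_m\le\EE_S\avg_{i\notin S}\phi_S(x_i)$. Given $S$ and $(x_j)_{j\in S}$, the function $\phi_S$ lies in a fixed class of size at most $e^{DL}$. By Lemma~\ref{lem:finite},
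\[
 \EE\opt_m\le\EE\phi_S(x_{m+1})+O(\sqrt{DL/m}).
\]
Hoeffding's inequality for sampling without replacement, applied to the $K$ labels, gives $\EE_S\phi_S(x)\le\phi_{[m]}(x)+O(\sqrt{\log K/L})$. Thus $v_m-v_{m+1}=O(m^{-1}(D\log K/m)^{1/4})$, and we sum over $m\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(a)]
Use the functions $\Gamma(x,y)H(a,b)$, where $H\in\cH$ has vertex set $[K]$. Then $\opt=\zeta_K(\Gamma)$. There are at most $2^K$ columns $H(\cdot,b)$, so we may take $D=K$. For $q=\lceil C\eps^{-4}K\log K\rceil$, Lemma~\ref{lem:label} and McDiarmid's inequality give $|\opt_q-\zeta_K(\Gamma)|\le\eps/2$ with probability at least $0.9$. By Lemma~\ref{lem:basic}, $\opt_q/2$ is the required estimate.
\end{proof}

\section{Estimation of $|\Forb(\Gamma,\cF)|$}\label{sec:est}

Both parts of Theorem~\ref{thm:upper} will follow from one sampling theorem, whose hypothesis is the following.

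\begin{definition}
Let $M\ge2$ be an integer and $0<\delta\le1$. The family $\cF$ is \emph{$(\eps,M,\delta)$-removable} if every graph $G$ with $\df(G)>\eps$ satisfies $\PP(G\smp M\notin\cH)\ge\delta$.
\end{definition}

\begin{theorem}\label{thm:sample}
If $\cF$ is $(\eps,M,\delta)$-removable, then, for every graph $\Gamma$ and every $q$,
\[
 \zeta(\Gamma)-\frac1q\le\EE\zeta(\Gamma\smp q)\le\zeta(\Gamma)+\eps+C\Bigl(\frac{M^6}{\delta^2q}\Bigr)^{1/10}.
\]
\end{theorem}

\subsection{Adding one vertex}
Set
\[
 r=M-1,\qquad\beta=M/\delta,\qquad B=\beta M^2 .
\]
Let $G$ be a graph with at least $r$ vertices and let $U\subseteq V(G)$. Define $\theta(G,U)$ as the proportion of $r$-sets $A\subseteq V(G)$ such that $G[A]$ is in $\cH$, but ceases to be so when a new vertex with neighborhood $U\cap A$ is added. Note that $\theta(G,\emptyset)=0$ and that $\theta(G,U)$ is nondecreasing in $U$. Put
\[
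 s(G,U)=\frac{|U|}{|V(G)|}-\beta\,\theta(G,U),\qquad \phi(G,W)=\max_{U\subseteq W}s(G,U)\in[0,1].
\]
The next lemma is proved in Section~\ref{sec:link}.

\begin{lemma}\label{lem:link}
Let $G$ be a graph on $m$ vertices, let $W\subseteq V(G)$, and let $S$ be a random set of $L$ vertices, where $100B\le L\le m$. Then
\[
 \EE\,\phi(G[S],W\cap S)\le\phi(G,W)+O\bigl((B/L)^{1/4}+L^2/m\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The first inequality follows by pulling back an optimal subgraph of $\Gamma$. For the second, we may assume that $q\ge10^5B^2$. For a graph $G$ on $m\ge q$ vertices, let $p_k(G)$ be the proportion of $k$-sets that induce a graph outside $\cH$. Define
\[
 J(G)=\frac{e(G)}{\binom m2}-\frac2\delta\,p_M(G),\qquad v_m=\EE\max_{G\subseteq\Gamma\smp m}J(G),
\]
where $G$ ranges over spanning subgraphs. Then $v_q\ge\EE\zeta(\Gamma\smp q)$.

An optimal $G$ has $J(G)\ge0$, and so $\PP(G\smp M\notin\cH)\le p_M(G)\le\delta/2$. Hence $\df(G)\le\eps$, and $2e(G)/m^2\le\zeta(\Gamma\smp m)+\eps$. By Lemma~\ref{lem:basic}(c),
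\begin{equation}\label{eq:limit}
 \limsup_{m\to\infty}v_m\le\zeta(\Gamma)+\eps.
\end{equation}

Fix an optimal $G$ for $x_1,\dots,x_m$, and let
\[
 \bar s=\avg_{i\in[m]}s(G-i,N_G(i))=\frac{e(G)}{\binom m2}-\beta\bigl(p_M(G)-p_r(G)\bigr).
\]
Form $G^+$ by adding a vertex with neighborhood $U$. Among the $M$-sets containing this vertex, the proportion that induce a graph outside $\cH$ is $p_r(G)+\theta(G,U)$. It follows that
\[
 J(G^+)-J(G)=\frac2{m+1}\bigl(s(G,U)-\bar s\bigr).
\]
For $S\subseteq[m]$ and $x\in V(\Gamma)$, write $\phi_S(x)=\phi\bigl(G[S],\{i\in S:xx_i\in E(\Gamma)\}\bigr)$. Choosing the best $U$ gives
\[
 v_m-v_{m+1}\le\frac2{m+1}\EE\bigl[\bar s-\phi_{[m]}(x_{m+1})\bigr].
\]

Let $S$ be a random set of size $L=\lceil B^{1/5}m^{2/5}\rceil$, so that $100B\le L\le m/2$. The score $s(G-i,N_G(i))$ is the average of $s(G[S],N_G(i)\cap S)$ over the sets $S$ avoiding $i$. Therefore $\bar s\le\EE_S\avg_{i\notin S}\phi_S(x_i)$. Given $S$ and $(x_i)_{i\in S}$, the function $\phi_S$ is determined by the graph $G[S]$, for which there are at most $2^{L^2}$ possibilities. Lemmas~\ref{lem:finite} and~\ref{lem:link} now yield
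\[
 \EE\bar s\le\EE\phi_S(x_{m+1})+O(L/\sqrt m)\le\EE\phi_{[m]}(x_{m+1})+O\bigl((B^2/m)^{1/10}\bigr).
\]
Thus $v_m-v_{m+1}=O(m^{-1}(B^2/m)^{1/10})$. Sum over $m\ge q$ and use~\eqref{eq:limit}.
\end{proof}

\subsection{From testers to removal}
We next show that any tester, even one with two-sided error, gives removability with almost the same sample size. The proof adapts the moment matching method used in lower bounds for estimating the support size of a distribution~\cite{RRSS,WY}.

\begin{lemma}\label{lem:two}
If $w=w_\cF(\eps)$, then $\cF$ is $(2\eps,M,1/10)$-removable for some $M=O(w\log^2w)$.
\end{lemma}

\begin{proof}
Let $\lambda=10^5w$, $L=\lceil C\log w\rceil$, $a=1/(4L^2)$ and $M=100\lambda/a$. Let $t_0,\dots,t_L$ be the extremal points of the Chebyshev polynomial $T_L$, transferred to $[a,1]$. Lagrange interpolation gives $p(0)=\sum_i\gamma_ip(t_i)$ for all polynomials $p$ of degree at most $L$. The $\gamma_i$ sum to $1$ and alternate in sign, so
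\[
 \sum_i|\gamma_i|=T_L\Bigl(\frac{1+a}{1-a}\Bigr)=\cosh\bigl(2L\operatorname{artanh}\sqrt a\bigr)\le\cosh(\log3)=\frac53.
\]
Move the negative terms of the interpolation formula to its left side and normalize. We obtain probability measures $\rho_0$ on $[a,1]$ and $\rho_1$ on $\{0\}\cup[a,1]$ with the same first $L$ moments, and with $\rho_1(\{0\})\ge3/4$.

Suppose that $\df(G)>2\eps$ and $\PP(G\smp M\notin\cH)<1/10$. Let $\mu$ be uniform on $V(G)$. For $b\in\{0,1\}$, take a Poisson process on $[a,1]\times V(G)$ with intensity $\lambda t^{-1}\rho_b(dt)\mu(dx)$. Form a random measure $\xi_b$ by starting with $\lambda\rho_b(\{0\})\mu$ and adding mass $t$ at $x$ for each point $(t,x)$ of the process. Its total mass has mean $\lambda$ and variance at most $\lambda$. Let $G_b$ be $G$ with the normalization of $\xi_b$ as its vertex measure; if $\xi_b=0$, use any point mass.

Draw a Poisson sample with intensity $\xi_b$. It consists of blocks, each made of copies of an independent $\mu$-random vertex. The numbers of blocks of sizes $j=1,2,\dots$ are independent Poisson variables with means
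\[
 \frac\lambda j\int e^{-t}\frac{t^{j-1}}{(j-1)!}\,\rho_b(dt).
\]
Expanding $e^{-t}$ shows that the absolute differences between these means for $b=0$ and $b=1$ sum to at most $\lambda\sum_{i>L}2^i/i!\le0.01$. Each sample has at least $w$ points with probability at least $0.99$. Taking $w$ of these points in random order, we see that the laws of $G_0\smp w$ and $G_1\smp w$ are within $0.03$ in total variation.

Now run the tester on $G_b\smp n$ for large $n$. The graph it sees has the law of $G_b\smp w$. By Markov's inequality, the process defining $\xi_0$ has at most $M$ points with probability at least $0.99$. Hence $G_0\smp n\in\cH$ with probability at least $0.89$, and the tester accepts it with probability at least $0.59$.

On the other hand, with probability at least $0.99$, the mass of $\xi_1$ is at most $1.05\lambda$. In that case the vertex measure of $G_1$ is at least $5\mu/7$, and so $\df(G_1)\ge\frac{25}{49}\df(G)>\eps$. By Lemma~\ref{lem:basic}, the tester accepts $G_1\smp n$ with probability at most $0.35$ for large $n$. This is a contradiction.
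\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\cF$ is $(\eps,M,\delta)$-removable, and let $q=\lceil C\eps^{-10}M^6\delta^{-2}\rceil$. By Theorem~\ref{thm:sample} and McDiarmid's inequality, $|\zeta(\Gamma\smp q)-\zeta(\Gamma)|\le3\eps/2$ with probability at least $0.9$. By Lemma~\ref{lem:basic}(a), $\zeta(\Gamma[Q])/2$ therefore estimates $\z(\Gamma)$ within $\eps$, where $Q$ is a random set of $q$ vertices and $\Gamma$ is large.

The first assertion now follows from Lemma~\ref{lem:two}. For the second, let $\df(G)>\eps$. By Lemma~\ref{lem:basic}(a), the hypothesis applies to a large blow-up of $G$. Hence some $F\in\cF$ with at most $M$ vertices has homomorphism density at least $\delta$ in $G$. So $\cF$ is $(\eps,M,\delta)$-removable.
\end{proof}

\section{Proof of Lemma~\ref{lem:link}}\label{sec:link}

Let $y_1,y_2,\dots$ be the independent vertices that define $G\smp\ell$. Given $u\in\{0,1\}^\ell$ and $A\subseteq[\ell]$ with $|A|\ge r$, write $\theta_A=\theta(G\smp\ell[A],\{i\in A:u_i=1\})$ and $\bar u=\avg_iu_i$. Note that $\theta_A$ is the average of $\theta_{A'}$ over the subsets $A'\subseteq A$ of any fixed size at least $r$. Let
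\[
 v_\ell=\EE\max_u\bigl(\bar u-\beta\theta_{[\ell]}\bigr),
\]
where the maximum is subject to $u_i\le W(y_i)$ for all $i$. The vertices $y_1,\dots,y_L$ are distinct with probability at least $1-L^2/m$, so $\EE\,\phi(G[S],W\cap S)\le v_L+L^2/m$.

As $\ell\to\infty$, the graph $G\smp\ell$ becomes a nearly balanced blow-up of $G$. Choosing a random representative of each class turns $u$ into a set $U\subseteq W$. At most a proportion $r^2/m+o(1)$ of the $r$-sets meet some class twice, so $\bar u-\beta\theta_{[\ell]}\le\EE\,s(G,U)+B/m+o(1)$. Thus $\limsup v_\ell\le\phi(G,W)+B/m$. It remains to prove that
\begin{equation}\label{eq:step}
 (\ell+1)(v_\ell-v_{\ell+1})=O\bigl((B/\ell)^{1/4}\bigr)\qquad\text{for }\ell\ge100B,
\end{equation}
as the lemma then follows by summing over $\ell\ge L$.

\subsection{A second moment bound}
Let $u$ be optimal for $y_1,\dots,y_\ell$. Comparison with $u=0$ gives $\theta_{[\ell]}\le1/\beta$. Take a uniformly random chain $A_r\subset\dots\subset A_{2r}\subseteq[\ell]$ with $|A_k|=k$. The variables $\theta_{A_k}$ form a reverse martingale, so
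\[
 \sum_{k=r+1}^{2r}\EE(\theta_{A_k}-\theta_{A_{k-1}})^2\le\EE\theta_{A_r}^2\le1/\beta.
\]
These expectations include the choice of $y_1,\dots,y_\ell$. Fix the $k$ whose term is smallest and put $\kappa=\beta k$; note that $\kappa k\le4B$. From now on, $A$ is a random $(k-1)$-subset of $[\ell]$ and $i$ is a random element outside $A$. Then
\begin{equation}\label{eq:mart}
 \EE(\theta_{A\cup\{i\}}-\theta_A)^2\le1/(\beta r)\le2/\kappa.
\end{equation}

Adding to $A$ a new point $y\in V(G)$ with bit $b$ changes $\theta_A$ by an amount that we write as $P_A(y)+bQ_A(y)$. The functions $P_A$ and $Q_A$ depend only on $(y_j,u_j)_{j\in A}$. We have $|P_A|\le1$ and, because $\theta$ is monotone, $0\le Q_A\le1$.

Let $Q^{(i)}$ be the average of $Q_A(y_i)$ over the sets $A$ avoiding $i$. Changing $u_i$ from $1$ to $0$ changes the objective by $(\kappa Q^{(i)}-1)/\ell$. By optimality, $u_iQ^{(i)}\le1/\kappa$, and hence $\EE(u_iQ_A(y_i))^2\le1/\kappa$. Together with~\eqref{eq:mart}, this gives
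\begin{equation}\label{eq:P}
 \EE P_A(y_i)^2\le6/\kappa.
\end{equation}

\subsection{Adding one point}
Adding $y=y_{\ell+1}$ with bit $b\le W(y)$ changes the objective by
\[
 \frac1{\ell+1}\Bigl(b-\bar u-\kappa\,\EE_A\bigl[P_A(y)+bQ_A(y)\bigr]\Bigr).
\]
Moreover, $\EE_{A,i}[P_A(y_i)+u_iQ_A(y_i)]=\EE_{A,i}[\theta_{A\cup\{i\}}-\theta_A]=0$, which implies
\[
 \bar u\le\EE_i\bigl(W(y_i)-\kappa Q^{(i)}\bigr)_+-\kappa\,\EE_{A,i}P_A(y_i).
\]
Choosing the best $b$, we bound the left side of~\eqref{eq:step} by $E_1+E_2$, where
\[
 E_1=\kappa\,\EE\bigl[P_A(y)-P_A(y_i)\bigr],\qquad
 E_2=\EE\bigl(W(y_i)-\kappa Q^{(i)}\bigr)_+-\EE\bigl(W(y)-\kappa\,\EE_AQ_A(y)\bigr)_+.
\]

Given $A$ and $(y_j)_{j\in A}$, there are at most $2^k$ possibilities for $P_A$. By Lemma~\ref{lem:finite} with $\tau=\sqrt{B/\ell}$, and by~\eqref{eq:P},
\[
 E_1\le6\tau+\frac{\kappa k}{\tau(\ell-k)}=O(\sqrt{B/\ell}).
\]

For $E_2$, take $t=\lceil\sqrt{\beta\ell}\rceil$ independent copies $A^1,\dots,A^t$ of $A$, and let $I$ be their union. Both $\kappa/t$ and $tk/\ell$ are at most $4\sqrt{B/\ell}<1/2$. Define
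\[
 Z(y)=\frac\kappa t\sum_{j=1}^tQ_{A^j}(y),\qquad\psi(y)=\bigl(W(y)-Z(y)\bigr)_+\in[0,1].
\]
Conditional on $i\notin I$, the sets $A^j$ are uniform among those avoiding $i$. By convexity, $(W(y_i)-\kappa Q^{(i)})_+$ is at most the conditional mean of $\psi(y_i)$ over these sets. Given the sets $A^j$ and the points $(y_j)_{j\in I}$, there are at most $2^{tk}$ possibilities for $\psi$. Lemma~\ref{lem:finite} therefore gives
\[
 \EE\bigl(W(y_i)-\kappa Q^{(i)}\bigr)_+\le\EE\avg_{i\notin I}\psi(y_i)+\frac{tk}\ell\le\EE\psi(y)+O(\sqrt{tk/\ell}).
\]
Finally, fix $y_1,\dots,y_\ell$ and $y$. The variable $Z=Z(y)\ge0$ has mean $a=\kappa\,\EE_AQ_A(y)$ and variance at most $a\kappa/t$. If $a>0$, then
\[
 \EE\bigl|(1-Z)_+-(1-a)_+\bigr|\le2\,\EE\bigl|\sqrt Z-\sqrt a\bigr|\le\frac{2\,\EE|Z-a|}{\sqrt a}\le2\sqrt{\kappa/t}.
\]
If $a=0$ or $W(y)=0$, then $\psi(y)=(W(y)-a)_+$ exactly. Hence $E_2=O(\sqrt{tk/\ell}+\sqrt{\kappa/t})=O((B/\ell)^{1/4})$, which proves~\eqref{eq:step}.\qed

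\section{Lower bounds}\label{sec:lower}

The property in Theorem~\ref{thm:lower} forbids certain triangles on about $N$ vertex labels, and about $N^{1/3}$ random vertices suffice to find one. Estimating $\z$, however, will require deciding whether the rows of an array with about $N^2$ bits are codewords. We link the two by probabilistically checkable proofs of proximity, which Fischer and Fortnow~\cite{FF} used to separate testing from tolerant testing for strings. A rigid host graph then lets us dispense with the labels.

\subsection{A gadget}
We use three known results.
\begin{itemize}
\item \emph{Proofs of proximity} (Dinur~\cite{Dinur}, building on~\cite{BS}; see also~\cite{GM}). For a Boolean circuit of size $s$, inputs included, there is a list of at most $s\log^Cs$ constraints, each on $O(1)$ variables. The variables are the input bits and auxiliary variables over a fixed alphabet. Every accepted input extends to an assignment that satisfies all the constraints. An assignment whose input part has relative distance at least $\eta$ from every accepted input violates at least a proportion $c\eta$ of them.
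\item \emph{Codes} (Spielman~\cite{Sp}). There is an encoding $E\colon\{0,1\}^N\to\{0,1\}^{O(N)}$ with minimum distance $\Omega(N)$ that is computed by a circuit of size $O(N)$. We may assume that $E(x)$ begins with $x$.
\item \emph{Expanders}. There are bounded-degree graphs of every order in which each set $S$ containing at most half of the vertices has at least $|S|$ outgoing edges.
\end{itemize}

Let $N$ be a large power of two, and let $\cY$ be the set of polynomials over $\FF_N$ of degree less than $N'=\lfloor N/(2\log_2N)\rfloor$. For $y\in\cY$ and $j\in\FF_N$, let $y_j$ be the first bit of $y(j)$ in a fixed basis. Then $|\cY|\le2^{N/2}$, and for a random $y\in\cY$ any $N'$ of the bits $y_j$ are independent and uniform. The next lemma follows from the standard reductions of~\cite{FGLSS,PY}.

\begin{lemma}\label{lem:pcp}
For an absolute integer constant $\Delta$, there is a graph of maximum degree at most $\Delta$ on a set $Z$, where $N\le|Z|\le N\log^CN$, with the following property. There are sets $Z_0\subseteq Z$, sets $Z(j,b)\subseteq Z$ for $j\in\FF_N$ and $b\in\{0,1\}$, and sets $I_y\subseteq Z_0$ of size $|Z_0|/2$ for $y\in\cY$, and there is an integer $\alpha$, such that:
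\begin{enumerate}[(i)]
\item $|I_y\triangle I_{y'}|>2|Z|/\Delta$ whenever $y\ne y'$;
\item for all $y$ and $j$, some independent set $I\subseteq Z(j,y_j)$ has $|I|=\alpha$ and $I\cap Z_0=I_y$;
\item for every independent set $I\subseteq Z(j,b)$, some $y\in\cY$ has $y_j=b$ and $|I_y\setminus I|\le\Delta(\alpha-|I|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y$ and $(j,b)$ as zero-padded strings of $N$ bits. By Horner's rule, a circuit of size $N\log^{O(1)}N$ with $n=\Theta(N)$ inputs accepts exactly the pairs $(E(y),E(j,b))$ with $y_j=b$. Take its list of constraints, repeated if necessary so that its length $m$ is at least $n$. For each input bit, add $\lceil m/n\rceil$ \emph{trivial} constraints, which involve only this bit and are always satisfied. Let $\alpha=\Theta(m)$ be the total number of constraints.

Let $Z$ consist of all pairs formed by a constraint and a satisfying assignment of its variables. Join any two pairs with the same constraint. For each variable, place an expander on the constraints containing it, and join two pairs if their constraints are adjacent in this expander and they disagree on the variable.

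Let $Z_0$ be the set of pairs coming from trivial constraints on the first half of the input, and let $I_y$ consist of those that agree with $E(y)$. Obtain $Z(j,b)$ from $Z$ by removing the pairs that come from trivial constraints on the second half and disagree with $E(j,b)$. Then (i) and (ii) hold if $\Delta$ is large.

For (iii), note that $I$ misses exactly $g=\alpha-|I|$ constraints. Give each variable the value that $I$ assigns to it most often. The constraints in which $I$ assigns it a given other value form at most half of its expander, and every edge leaving them ends at a missed constraint. Hence all but $O(g)$ constraints are met by $I$ in agreement with our assignment.

The input part of this assignment is therefore within $O(gn/m)$ positions of an accepted input $(E(y),E(j',b'))$. By the definition of $Z(j,b)$, its second half is also within $O(gn/m)$ positions of $E(j,b)$. If $g\le cm$, it follows that $(j',b')=(j,b)$ and $|I_y\setminus I|=O(g)$. If $g>cm$, any $y$ with $y_j=b$ satisfies (iii) for large $\Delta$.
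\end{proof}

Fix a proper coloring $\chi\colon Z\to[\Delta+1]$, and let $d=4\Delta^2|Z|+1$. Choose an injection $g\colon Z\to\ZZ_d$ such that the differences $g(z)-g(z')$, over ordered adjacent pairs, are distinct. This can be done greedily: as $d$ is odd, at most $(\Delta^2+1)|Z|+\Delta^2$ values are excluded at each step.

The \emph{gadget} $A$ has vertices $X_i$ for $i\in\ZZ_d$, vertices $Y_z$ for $z\in Z_0$, and a set $[\Delta+1]\times\ZZ_d$ of \emph{cells}. Write $P_{z,i}=(\chi(z),g(z)+i)$. The \emph{special triples} are
\[
 \{X_i,P_{z,i},P_{z',i}\}\quad(z,z'\text{ adjacent})\qquad\text{and}\qquad\{X_i,Y_z,P_{z,i}\}\quad(z\in Z_0),
\]
and the edges of $A$ are the pairs contained in them. Every pair lies in at most $\Delta+1$ special triples. A pair of cells, or a pair $X_iY_z$, lies in at most one. Also, $|A|=\Theta(|Z|)$ and $A$ is $(\Delta+3)$-colorable.

\subsection{The property}
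We build an infinite graph $R$ with levels $L_t$ of sizes $n_t$, for $t\ge0$. Let $h=\Delta+6$, let $n_1$ be a large constant power of two, and fix $n_0>100(h+n_1)$ not divisible by $h$. On $L_0=\ZZ_{n_0}$, join distinct vertices at cyclic distance less than $h$. The other levels are independent sets. Let $L_1=\{v_1,\dots,v_{n_1}\}$, and join $v_i$ to the vertices $i$ and $2h+2i$ of $L_0$.

Define recursively $T_1=2$, $N_k=n_{T_k}$ and $T_{k+1}=2(T_k+N_k)$, where for $t\ge1$
\[
 n_{t+1}=\begin{cases}n_t&\text{if }T_k\le t<T_k+N_k\text{ for some }k,\\ 2^{n_t/1024}&\text{otherwise.}\end{cases}
\]
At least $T_k/2$ exponential steps precede level $T_k$, so $N_k\ge\TOWER(T_k/2)$. For each $k$, add a copy $A_k$ of the gadget with $N=N_k$. Put $L_{t+1}^+=L_{t+1}\cup A_k$ if $t=T_k$, and $L_{t+1}^+=L_{t+1}$ otherwise. For $t\ge1$, join $L_t$ to $L^+_{t+1}$ in such a way that
\begin{equation}\label{eq:sep}
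 \bigl|L_t\cap N_R(v)\setminus N_R(v')\bigr|\ge n_t/10\qquad\text{for all }v\in L_{t+1}^+\text{ and }v'\in V(R)\setminus\{v\}.
\end{equation}
To do so, assume inductively that each vertex of $L_{t-1}$ has at most $0.6n_t$ neighbors in $L_t$, and take each new edge with probability $1/2$. Only vertices of $L_{t-1}\cup L_{t+1}^+$ have neighbors in $L_t$. So there are at most $2^{n_t/200}$ conditions to check, and each fails with probability at most $e^{-n_t/25}$ by Hoeffding's inequality. The degree assumption for the next step also holds with probability close to $1$. Note that $R-L_0$ is $(h-1)$-colorable.

\begin{lemma}\label{lem:rigid}
The only homomorphism $\sigma$ from $R[L_0\cup L_1]$ to $R$ is the inclusion.
\end{lemma}

\begin{proof}
No vertex of $L_1$ lies in a triangle, so the $h$-cliques of $R$ are the intervals $[i,i+h)$ of $L_0$. Thus $\sigma$ maps $[i,i+h)$ onto some $[s_i,s_i+h)$, where $s_{i+1}-s_i\in\{0,\pm1\}$. These $n_0$ steps sum to $0$ or $\pm n_0$.

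In the first case, $\sigma|_{L_0}$ lifts to $\ZZ$, and reduction modulo $h$ gives a proper $h$-coloring of $L_0$. This is impossible, as $h\nmid n_0$. Hence $\sigma(x)=s\pm x$ on $L_0$. The only vertex with two neighbors in $L_0$ at distance $2h+i$ is $v_i$. So $\sigma$ fixes $v_i$ and preserves $\{i,2h+2i\}$ for every $i$. A reflection would need $s=2h+3i$ for all $i$, and a rotation needs $s=0$.
\end{proof}

Given a homomorphism $\sigma\colon G\to R$ and $x\in V(G)$, let $\Lambda_\sigma(x)$ be the set of vertices of $R$ adjacent to all of $\sigma(N_G(x))$. This set contains $\sigma(x)$, and we call $x$ \emph{forced} if it contains nothing else. Call $\sigma$ \emph{valid} if it maps no triangle of forced vertices onto a special triple.

Let $\cP$ be the class of finite graphs with a valid homomorphism, and let $\cF$ consist of all other finite graphs. If $G'\to G$ is a homomorphism, then its composition with a valid homomorphism is valid, because forced vertices of $G'$ map to forced vertices of $G$. Hence $\cP=\Forb(\cF)=\cH$.

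\subsection{Estimation is hard}
Fix a large $k$, and write $T=T_k$, $N=N_k$ and $A=A_k$.

\begin{lemma}\label{lem:hard}
There is a constant $c_0>0$ such that $q_\cF(c_0/T^2)\ge N^2/(20\log_2N)$.
\end{lemma}

\begin{proof}
For an array $b\in\{0,1\}^{\ZZ_d\times\FF_N}$, define a weighted graph $\Gamma_b$ as follows. Take the subgraph of $R$ induced by the $T+2$ layers $L_0,\dots,L_T,A$, and spread mass $1/(T+2)$ uniformly over each layer. Split $X_i$ into $N$ twins $X_{ij}$ of equal mass, and delete the edge $X_{ij}P_{z,i}$ whenever $z\notin Z(j,b_{ij})$. If $z$ is an isolated vertex outside $Z_0$, it gives rise to no edge of $A$. We may assume that there is no such $z$: it lies in every $Z(j,b)$, so removing it and decreasing $\alpha$ by one preserves Lemma~\ref{lem:pcp}.

Call the edges inside the last layer \emph{top edges}, and the others \emph{frame edges}. Frame edges have weight $1$. Top edges have weight $\tau=1/(2n_0^2)$, except for the edges $Y_zP_{z,i}$, which have weight $\tau/(2\Delta)$. The \emph{value} of an edge $xy$ is $(T+2)^2\mu(x)\mu(y)\Gamma_b(x,y)$. The top edges have total value at most $\tau$.

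\emph{Reduction to the top edges.} The frame, together with any set of top edges that has no triangle lying over a special triple, belongs to $\cP$. We claim that some optimal solution has this form.

Let $G\in\cP$ be a subgraph of maximum value, with valid homomorphism $\sigma$. The frame edges missing from $G$ have total value $\xi\le\tau$. So $G$ contains $R[L_0\cup L_1]$, and $\sigma$ is the inclusion there by Lemma~\ref{lem:rigid}. Call $x$ \emph{misplaced} if $\Lambda_\sigma(x)$ contains a vertex other than the one from which $x$ originates. Suppose that $\sigma$ moves at most $n_t/20$ vertices of $L_t$, where $t\ge1$. By~\eqref{eq:sep}, each misplaced vertex of the next layer has lost at least $n_t/20$ edges to $L_t$. By induction,
\begin{equation}\label{eq:mis}
 \text{in each layer after $L_1$, the proportion of misplaced vertices is at most $20\xi\le1/20$.}
\end{equation}
Delete the top edges at misplaced vertices, losing at most $20\xi\tau\le\xi$, and restore the frame. The other top vertices were forced and mapped to their origins, so no triangle over a special triple remains. This proves the claim.

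\emph{The optimum.} We may also assume that all edges between cells, and all edges $X_{ij}Y_z$, are kept. Indeed, we can restore $P_{z,i}P_{z',i}$ and delete the edges $X_{ij}P_{z,i}$ for all $j$, or restore $X_{ij}Y_z$ and delete $X_{ij}P_{z,i}$, without losing value.

A solution is then described by the sets $I_{ij}=\{z:X_{ij}P_{z,i}\text{ is kept}\}$ and $J_i=\{z\in Z_0:Y_zP_{z,i}\text{ is not kept}\}$. The conditions on them are exactly that $I_{ij}\subseteq Z(j,b_{ij})$ is independent and $I_{ij}\cap Z_0\subseteq J_i$. Up to an additive term independent of $b$, the value of the solution is
\[
 -\frac{\tau}{|A|^2}\sum_{i}\avg_j\ell_{ij},\qquad\text{where }\ \ell_{ij}=\alpha-|I_{ij}|+\frac{|J_i|-|Z_0|/2}{2\Delta}.
\]
Apply Lemma~\ref{lem:pcp}(iii) to $I_{ij}$. Since $|J_i|-|I_y|=|J_i\triangle I_y|-2|I_y\setminus J_i|$ and $I_y\setminus J_i\subseteq I_y\setminus I_{ij}$, we get
\begin{equation}\label{eq:loss}
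 \ell_{ij}\ge|J_i\triangle I_y|/(2\Delta)\quad\text{for some $y\in\cY$ with }y_j=b_{ij}.
\end{equation}

\emph{Two distributions.} In the first, each row of $b$ is $(y_j)_j$ for an independent uniform $y\in\cY$. By Lemma~\ref{lem:pcp}(ii), we can then make every $\ell_{ij}$ zero.

In the second, $b$ is uniform. With probability at least $1-d\,2^{N/2}2^{-0.53N}=1-o(1)$, every row differs from every $(y_j)_j$ in at least $N/10$ positions. By Lemma~\ref{lem:pcp}(i), at most one $y$ has $|J_i\triangle I_y|\le|Z|/\Delta$. So~\eqref{eq:loss} gives $\avg_j\ell_{ij}\ge|Z|/(20\Delta^2)$ for every $i$. As $d$ and $|A|$ are both $\Theta(|Z|)$, the value $\zeta(\Gamma_b)$ is smaller than under the first distribution by at least $5c_0/T^2$, for a constant $c_0>0$.

By Lemma~\ref{lem:basic}, estimating $\z(\Gamma_b\smp n)$ within $c_0/T^2$, for large $n$, distinguishes the two distributions with advantage $1/3-o(1)$. An algorithm with sample size $q$ sees $\Gamma_b\smp q$. If $q\le N^2/(20\log_2N)$, then the Chernoff bound shows that, with probability $1-o(1)$, the sample has at most $N'$ points in each class $\{X_{ij}:j\in\FF_N\}$. The bits $b_{ij}$ at these points are independent and uniform under both distributions. Hence the two laws of $\Gamma_b\smp q$ differ by $o(1)$, and the algorithm fails.
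\end{proof}

\subsection{Testing is easy}
We use Fox's bound for triangle removal~\cite{Fox}: an $n$-vertex graph that cannot be made triangle-free by deleting $\eta n^2$ edges has at least $n^3/\TOWER(O(\log(1/\eta)))$ triangles. Let $A'=A_1\cup\dots\cup A_k$, so that $|A'|\le N\log^{O(1)}N$.

\begin{lemma}\label{lem:tri}
Let some vertices of an $n$-vertex graph be labeled by elements of $A'$. Suppose that more than $\eta n^2$ edges must be deleted to destroy all triangles labeled by special triples. Then $|A'|^{1/3}\TOWER(O(\log(1/\eta)))$ independent random vertices span such a triangle with probability at least $1/2$.
\end{lemma}

\begin{proof}
For a special triple $e$, let $a_en\le b_en\le c_en$ be the sizes of its label classes. Then $\sum_eb_ec_e\le\Delta+1$. Put $\gamma=\eta/(3\Delta+3)$. If $a_e\le\gamma c_e$, the triangles of $e$ are destroyed by deleting the edges between its two smaller classes. This costs at most $\eta n^2/3$ edges in total. The remaining triples satisfy $\sum c_e^2\le(\Delta+1)/\gamma$. Those whose triangles can be destroyed by $\gamma^2c_e^2n^2$ deletions cost at most another $\eta n^2/3$.

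The set $\mathcal T$ of all other triples therefore has $\sum_{e\in\mathcal T}c_e^2\ge\eta/3$. By Fox's bound, each $e\in\mathcal T$ labels at least $\delta c_e^3n^3$ triangles, where $1/\delta\le\TOWER(O(\log(1/\eta)))$.

Let $\psi(x,y,z)=1/c_e$ if $xyz$ is a triangle labeled by $e\in\mathcal T$, and let $\psi=0$ otherwise. Then $\EE\psi\ge\delta\eta/3$, and $\EE_z\psi(x,y,z)\le\Delta+1$ for all $x,y$. Since $|\mathcal T|=O(|A'|^2)$, the Cauchy--Schwarz inequality gives $\EE\psi^2\le6\sum_{e\in\mathcal T}c_e=O(|A'|/\sqrt\eta)$. So the average of $\psi$ over the triples of $s$ random vertices has variance $O\bigl(1/s+|A'|/(\sqrt\eta\,s^3)\bigr)$. The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps_k=c_0/T_k^2$. In view of Lemma~\ref{lem:hard}, only the tester remains. Put $\eta=2^{-\eps_k^{-1/3}}/8$. Since $\log(1/\eta)=O(T^{2/3})$ and $N\ge\TOWER(T/2)$, both $1/\eta$ and the tower in Lemma~\ref{lem:tri} are at most $\log N$ for large $k$.

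Let $w=\lceil N^{1/3}\log^CN\rceil$ with $C$ large. The tester accepts if its sample of $w$ vertices induces a graph in $\cP$. It suffices to show that an $n$-vertex graph $G$ with $\PP(G\smp w\in\cP)\ge1/3$ can be put into $\cP$ by deleting at most $4\eta n^2$ edges.

Let $R'$ be the subgraph of $R$ induced by $L_0\cup\dots\cup L_{T+N}\cup A'$; it has at most $N^3$ vertices. Let $x_1,\dots,x_w$ be the sample, and let $S\subseteq[w]$ be an independent random set of size $s=\lceil\log^3N\rceil$. For a map $\varphi\colon S\to V(R')$ and $x\in V(G)$, let $\Lambda^\varphi(x)$ be the set of vertices of $R'$ adjacent to $\varphi(i)$ for every $i\in S$ with $xx_i\in E(G)$. Say that $x$ is \emph{pinned} to $v$ if $v\in A'$ and $\Lambda^\varphi(x)=\{v\}$.

We shall assign pairs $(v,v')\in V(R')^2$ to vertices; a second coordinate $v'\ne v$ will certify that the vertex is not forced. A pair is \emph{allowed} at $x$ unless $v=v'\in A'$ and $x$ is not pinned to $v$. An edge whose ends receive $(v,v')$ and $(u,u')$ is \emph{satisfied} if both pairs are allowed and $vu$, $v'u$ and $vu'$ are edges of $R'$.

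With probability $1-o(1)$, the following statements hold for every $\varphi$.
\begin{enumerate}[(A)]
\item If no triangle among the $x_i$ with $i\notin S$ is pinned onto a special triple, then all such triangles of $G$ can be destroyed by deleting at most $\eta n^2$ edges.
\item If the $x_i$ with $i\notin S$ can be assigned pairs leaving at most $2\eta w^2$ edges among them unsatisfied, then $V(G)$ can be assigned pairs leaving at most $3\eta n^2$ edges unsatisfied.
\end{enumerate}
To see this, condition on $S$ and $(x_i)_{i\in S}$, and fix one of the at most $N^{3s}=e^{O(\log^4N)}$ maps $\varphi$. Applying Lemma~\ref{lem:tri} to $\lceil\log^5N\rceil$ disjoint parts of the sample shows that (A) fails with probability at most $2^{-\log^5N}$. For (B), apply Lemma~\ref{lem:label} to the indicator of a satisfied edge, with $K\le N^6$ and $D=\log K$. Its error term is $o(\eta)$. By McDiarmid's inequality for the optimum and for the edge density, (B) fails with probability $e^{-\Omega(\eta^2w)}$. A union bound over $\varphi$ proves the assertion.

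Now suppose that $G\smp w$ has a valid homomorphism $\sigma$, chosen independently of $S$. For some $t$ with $T+2\le t<T+N$, at most $\eta w^2$ edges join $\sigma^{-1}(L_t)$ to $\sigma^{-1}(L_{t+1})$; call them \emph{cut edges}. The part of $R$ beyond $L_t$ is $h$-colorable, so it maps to a clique of $L_0$. Relabeling accordingly gives a map $\sigma'\colon[w]\to V(R')$ that preserves all edges except possibly the cut edges. It sends the ends of cut edges to $L_0\cup L_t$, which has no neighbors in $A'$. Take $\varphi=\sigma'|_S$.

Suppose that $i\notin S$ and that $x_i$ is pinned to $v$. Then $i$ has a neighbor in $S$ but no cut edge to $S$. So $\sigma'(i)\in\Lambda^\varphi(x_i)$, and hence $\sigma(i)=\sigma'(i)=v$. On the neighbors of $i$, the maps $\sigma$ and $\sigma'$ agree and take values whose neighbors all lie in $R'$. Therefore $\Lambda_\sigma(i)\subseteq\Lambda^\varphi(x_i)=\{v\}$, that is, $i$ is forced. As $\sigma$ is valid, the hypothesis of (A) holds.

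For (B), assign to $i\notin S$ the pair $(\sigma'(i),\sigma'(i))$ if it is allowed. Otherwise $\sigma'(i)\in A'$, so $i$ lies on no cut edge, and $\Lambda^\varphi(x_i)$ contains both $\sigma'(i)$ and another vertex $v'$. In this case assign $(\sigma'(i),v')$. If more than $\eta w$ neighbors of $i$ have a $\sigma'$-image not adjacent to a given $v'$, then $v'\in\Lambda^\varphi(x_i)$ with probability at most $e^{-\eta s}$ over $S$. Since $wN^3e^{-\eta s}=o(1)$, with probability $1-o(1)$ this happens for no $i$ and $v'$. Then at most $\eta w^2$ edges other than the cut edges are unsatisfied, and the hypothesis of (B) holds.

Thus, for some outcome, the conclusions of both (A) and (B) hold with the same $\varphi$. Delete the at most $4\eta n^2$ edges that they specify. The first coordinates of the pairs define a homomorphism from the remaining graph to $R'$. A forced vertex has an allowed pair with equal coordinates, so it is pinned to its image whenever that image is in $A'$. By (A), the homomorphism is valid.
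\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(b)]
The graph $R_T=R[L_0\cup\dots\cup L_T]$ has at most $2N$ vertices. Now let $\Forb(\cF)$ be the class of graphs with a homomorphism to $R_T$ that uses at most half of $L_T$. Cut the fibers of such a homomorphism into $\lceil4N/\eps\rceil$ classes of nearly equal size, grouping the leftover vertices arbitrarily. The mixed classes form at most a proportion $\eps/2$ of all classes. So this property is $f$-recoverable with $f(\eps)=CN/\eps$.

Let $G$ be a blow-up of $R_T$ that is uniform within each level and gives all levels the same size. Every sample of at most $N/2$ vertices of $G$ has the property. On the other hand, the argument for~\eqref{eq:mis} shows that a homomorphism which preserves all edges except a set of value at most $\tau$ uses at least $19/20$ of $L_T$. Hence $\df(G)\ge c/T^2$, and Lemma~\ref{lem:two} gives $w_\cF(c/T^2)\ge cN/\log^2N$ after decreasing $c$. By~\eqref{eq:dist}, $w_\cF(5\eps)=O(q_\cF(\eps)+\eps^{-2})$. As $T=O(\log^*N)$, the result follows.
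\end{proof}

\section{Concluding remarks}\label{sec:final}

We have determined the optimal exponents of $w$ and $f$ in the sample complexity of $\z$. Theorem~\ref{thm:lower} also shows that, for infinite families, a tower of height polynomial in $1/\eps$ can be necessary, whatever algorithm is used.

We make no claim that the logarithmic factors, the powers of $1/\eps$, or the exponents of $M$ and $1/\delta$ are best possible. For constraint satisfaction problems of fixed arity over a fixed alphabet, and hence for colorability with a fixed number of colors, Bei and Wu~\cite{BW} showed that $O(\eps^{-2})$ vertices suffice. Our results count sampled vertices, and they do not determine the optimal exponent for edge queries.

The upper bound of Theorem~\ref{thm:upper} relies on monotonicity, notably through the inequality $Q_A\ge0$ in Section~\ref{sec:link}. It would be interesting to know whether the exponent $6$ also suffices for estimating the distance to an arbitrary testable graph property.

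\end{document}
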